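\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{note}[thm]{Note}
\newtheorem{rem}[thm]{Remark}

\newcommand{\link}{\operatorname{link}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\lft}{{\triangleright}}
\newcommand{\rgt}{{\triangleleft}}

\begin{document}

\title{Universality of obstructions to shellability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodroofe showed that the obstructions to shellability among flag complexes
come from the cycles of length $4$ or at least $6$, and asked for a similar
description when the minimal non-faces form a hypergraph. We show that for
hypergraphs of bounded edge size and bounded degree, the obstructions already
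encode arbitrary space-bounded computation. Recognizing them is PSPACE-hard,
there is a periodic family whose $n$th member is an obstruction exactly when
$n$ is prime, and it is undecidable whether a periodic family contains an
obstruction. We also realize every nonzero finitely generated abelian group as
the codimension one homology of such an obstruction. All proper deletions and
links in our examples are vertex decomposable.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Delta$ be a finite simplicial complex. Its minimal non-faces are the
edges of a hypergraph, and $\Delta$ is the independence complex of this
hypergraph. Following Wachs \cite{Wachs}, we call $\Delta$ an
\emph{obstruction to shellability} if it is not shellable but all of its proper
induced subcomplexes are. Obstructions to being sequentially Cohen-Macaulay
over a field $k$ are defined likewise.

The known lists of obstructions are short. Billera and Myers \cite{BM} showed
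that there is only one among order complexes of posets. Wachs \cite{Wachs}
showed that a $2$-dimensional obstruction has at most seven vertices, and
Hachimori and Kashiwabara \cite{HK} listed them all. When the hypergraph is a
graph, Woodroofe \cite{W09} proved that the obstructions are given by the
cycles $C_n$ with $n=4$ or $n\geq6$. He asked \cite[Section 5.1]{W09} whether
there is a similar characterization for hypergraphs. In \cite{W11} he found
further infinite families, and computed the obstructions on six vertices whose
proper links are shellable.

Shellability itself is hard to decide \cite{GPPTW}, and Herzog, Hibi, and Zheng
\cite{HHZ} observed that classifying Cohen-Macaulay graphs is as difficult as
classifying all Cohen-Macaulay complexes. But the case of graphs shows that such
difficulties need not reach the \emph{minimal} failures. In this paper we show
that for hypergraphs they do, even when all edges have bounded size.

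A \emph{minor} of $\Delta$ is a complex obtained by a sequence of vertex
deletions and vertex links. It is \emph{proper} if the sequence is nonempty. A
\emph{local family} assigns a complex $\Delta_u$ to each word $u\in\{0,1\}^n$,
$n\geq2$, in the following manner. The vertices are split into ordered blocks
$U_0,\dots,U_n$ of bounded size, and each minimal non-face lies in two
consecutive blocks. The complex induced on $U_{i-1}\cup U_i$ is read from a
finite table, as a function of $\min(i,3)$, $\min(n+1-i,3)$, and those of
$u_{i-1},u_i,u_{i+1}$ which exist. In particular, the hypergraphs of a local
family have bounded edge size and bounded degree.

In Section 2, we build a flag complex whose homology is a prescribed quotient
of a tensor power. In Section 3, we convert it into a complex with the same
homology below the top dimension, but whose proper minors are all vertex
decomposable. In Section 4, we use these constructions to prove:

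\begin{thm}[Main Theorem]\label{thm:main}
Let $\Lambda\subseteq\{0,1\}^*$ be decidable in deterministic linear space.
There is a local family of pure complexes $\Delta_u$ such that
\begin{enumerate}
\item every proper minor of $\Delta_u$ is vertex decomposable;
\item if $u\notin\Lambda$, then $\Delta_u$ is shellable;
\item if $u\in\Lambda$, then $\Delta_u$ is not sequentially Cohen-Macaulay over
any field.
\end{enumerate}
Thus $\Delta_u$ is an obstruction to shellability if and only if $u\in\Lambda$.
\end{thm}

In Section 5, we deduce the hardness and undecidability results of the
abstract, which answer Woodroofe's question in the negative. We also show that
the obstructions to being sequentially Cohen-Macaulay depend on the field. In
Section 6, we discuss how small the edges can be made.

\begin{note}
The dimension of $\Delta_u$ grows with $n$, as it does for the independence
complex of $C_n$. We do not address the problem of Wachs on the number of
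obstructions in a fixed dimension.
\end{note}

\subsection{Vertex decomposability}

A vertex $v$ of $\Delta$ is a \emph{shedding vertex} if for every face $F$
containing $v$ there is a vertex $u\notin F$ such that $F-v+u$ is a face. A
complex is \emph{vertex decomposable} if it is a simplex (possibly
$\{\emptyset\}$), or if it has a shedding vertex whose deletion and link are
vertex decomposable. Vertex decomposable complexes are shellable
\cite[Section 11]{BW2}, and shellable complexes are sequentially Cohen-Macaulay
over every field. A pure complex is sequentially Cohen-Macaulay over $k$
exactly when it is Cohen-Macaulay over $k$, that is, when the link of each
face, including $\emptyset$, has reduced $k$-homology only in its top
dimension. Homology is integral unless a field is named.

\subsection{Shellable families}

It will be convenient to assemble shellings from relative pieces, as in
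\cite{SW}. Call a family $\cF$ of finite sets \emph{shellable of size $s$} if
it can be partitioned into Boolean intervals
$[\rho_1,\sigma_1],\dots,[\rho_t,\sigma_t]$, with all $|\sigma_j|=s$, so that
any member of $\cF$ contained in $\sigma_j$ lies in one of the first $j$
intervals. For a pure complex this is ordinary shellability
\cite[Proposition 2.5]{BW1}.

We use two immediate consequences of the definition. The \emph{join}
$\cF*\cF'=\{\sigma\cup\sigma':\sigma\in\cF,\ \sigma'\in\cF'\}$ of shellable
families on disjoint ground sets is shellable, by the lexicographic order on
pairs of intervals. Also, suppose that $\cF$ is partitioned into shellable
families $\cF_1,\cF_2,\dots$ of one size, and that passing to a subset never
increases the index. Then $\cF$ is shellable, by \emph{concatenation}.

\section{Tile complexes}

A \emph{rule system} $\cS$ consists of an integer $n\geq1$, a finite set $Y$
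with $|Y|\geq2$, and sets $M_1,\dots,M_{n-1}$ of \emph{rules}. A rule is a pair
$(\alpha,\beta)$ of $2$-element subsets of $Y$. For nonempty $Q\subseteq Y$,
let $V(Q)\subseteq\ZZ^Y$ be generated by the differences $y-y'$ with
$y,y'\in Q$, and write $V=V(Y)$. The \emph{group} of $\cS$ is
\[
A(\cS)=V^{\otimes n}\Big/\sum_{i=1}^{n-1}\ \sum_{(\alpha,\beta)\in M_i}
V^{\otimes(i-1)}\otimes V(\alpha)\otimes V(\beta)\otimes V^{\otimes(n-i-1)}.
\]

We form disjoint sets $W_0,\dots,W_n$ of \emph{tiles}. Each tile $x$ has a left
side $S(x)\subseteq Y$ and a right side $T(x)\subseteq Y$. The tiles of $W_i$
are as follows.
\[
\begin{array}{llcc}
\text{tile} & \text{present when} & S & T\\ \hline
\ell_y,\ \ y\in Y & i<n & Y & \{y\}\\
r_y,\ \ y\in Y & i>0 & \{y\} & Y\\
(\alpha,\beta)\in M_i\quad & 0<i<n & \alpha & \beta
\end{array}
\]
Tiles $x\in W_{i-1}$ and $x'\in W_i$ are \emph{compatible} if
$T(x)\cap S(x')\neq\emptyset$. The \emph{tile complex} $K$ is the
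$n$-dimensional flag complex whose faces have at most one tile from each $W_i$,
with consecutive tiles compatible. The construction is symmetric under
reversing left and right.

For $1\leq i\leq n$ and nonempty $Q\subseteq Y$, let $P_i(Q)$ consist of the
faces of $K$ inside $W_0\cup\dots\cup W_{i-1}$ whose tile $w\in W_{i-1}$, if
there is one, satisfies $T(w)\cap Q\neq\emptyset$. Let $P_0(Q)=\{\emptyset\}$.

\begin{lem}\label{lem:half}
The complex $P_i(Q)$ is shellable of size $i$.
\end{lem}
\begin{proof}
Choose $y\in Q$. Begin with the cone over $P_{i-1}(Y)$ with apex
$\ell_y\in W_{i-1}$. Follow it by the families $P_{i-1}(S(w))*\{\{w\}\}$, for
the other tiles $w\in W_{i-1}$ with $T(w)\cap Q\neq\emptyset$. Now use
induction and concatenation.
\end{proof}

\begin{prop}\label{prop:Khomology}
We have $\tilde H_{n-1}(K)\cong A(\cS)$, and $\tilde H_j(K)=0$ for $j<n-1$.
\end{prop}
\begin{proof}
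Let $Z_i(Q)$ be the group of reduced top-dimensional cycles of $P_i(Q)$. Put
$Z_i=Z_i(Y)$, and for $i\geq1$ put
\[
N_i=\sum_{y\in Y}Z_i(\{y\}),\qquad A_i=Z_i/N_i.
\]
Let $A_0=Z_0=\ZZ$. The complex $K$ is obtained from $P_n(Y)$ by coning off each
subcomplex $P_n(\{y\})$. By Lemma \ref{lem:half} and the long exact sequence of
the pair, $\tilde H_{n-1}(K)\cong A_n$ and the lower homology vanishes.

We compute $A_i$ from $A_{i-1}$. An element of $Z_i(Q)$ is a sum
$\sum_w z_w*w$ over the tiles $w\in W_{i-1}$ with $T(w)\cap Q\neq\emptyset$,
where $z_w\in Z_{i-1}(S(w))$ and $\sum_w z_w=0$. Hence $Z_i(Q)$ is generated by
the cycles
\begin{equation}\label{eq:gens}
z*w-z*\ell_y,\qquad z\in Z_{i-1}(S(w)),\quad T(w)\cap Q\neq\emptyset,\quad
y\in Q.
\end{equation}
In particular, $N_i$ is generated by the cycles $z*w-z*\ell_y$ with
$y\in T(w)$.

The elements of $Z_i$ which use only $\ell$-tiles from $W_{i-1}$ form a copy of
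$Z_{i-1}\otimes V$. Fix $y_w\in T(w)$ for every other tile $w\in W_{i-1}$. The
cycles $z*w-z*\ell_{y_w}$ generate a complement to this copy, and the
complement lies in $N_i$. It follows that
\[
A_i\cong(Z_{i-1}\otimes V)\Big/\sum_{w\in W_{i-1}}Z_{i-1}(S(w))\otimes V(T(w)).
\]
In the denominator, the $\ell$-tiles contribute nothing, the $r$-tiles (present
when $i>1$) contribute $N_{i-1}\otimes V$, and a rule $(\alpha,\beta)$
contributes $Z_{i-1}(\alpha)\otimes V(\beta)$.

Modulo $N_i$, the generator \eqref{eq:gens} equals $z\otimes(y'-y)$ for any
$y'\in T(w)\cap Q$. So the image of $Z_i(Q)$ in $A_i$ is the image of
$A_{i-1}\otimes V(Q)$. By induction, $A_i$ is the quotient of $V^{\otimes i}$
by the relations from $M_1,\dots,M_{i-1}$. Taking $i=n$ completes the proof.
\end{proof}

We call $\cS$ \emph{pointed} if there is an element $o\in Y$ such that
$o\in\alpha\cup\beta$ for every rule $(\alpha,\beta)$.

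\begin{prop}\label{prop:Kshell}
If $\cS$ is pointed, then $A(\cS)$ is free. If moreover $A(\cS)=0$, then $K$ is
shellable of size $n+1$.
\end{prop}
\begin{proof}
Say that $x\in W_i$ \emph{marks} the index $i$ if $o\notin S(x)$, and marks
$i+1$ if $o\notin T(x)$. Since $\cS$ is pointed, each tile marks at most one
index. No tile marks $0$ or $n+1$. For $1\leq j\leq n+1$, let $L_j$ be the
family of faces whose least unmarked positive index is $j$. Passing to a subset
does not increase $j$.

Let $B_j$ be the family of faces inside $W_0\cup\dots\cup W_{j-1}$ which mark
$1,\dots,j-1$ but not $j$. Then $L_{n+1}=B_{n+1}$. For $j\leq n$, tiles of
$W_{j-1}$ and $W_j$ which do not mark $j$ are always compatible. Thus $L_j$ is
the join of $B_j$ with the complex of faces inside $W_j\cup\dots\cup W_n$ which
do not mark $j$. The latter is shellable of size $n+1-j$, by the mirror image
of Lemma \ref{lem:half} with $Q=\{o\}$.

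A member of $B_j$ has $j-1$ or $j$ tiles, and we call it \emph{short} or
\emph{long} accordingly. In a long member, either one tile marks nothing, or
one index is marked by two consecutive tiles. So it contains one or two short
members. We may therefore view $B_j$ as a graph, with the short members as
vertices and the long members as half-edges and edges.

If every component of this graph has a half-edge, then $B_j$ is shellable of
size $j$. Indeed, in each component we start with a half-edge and grow a
spanning tree from it. Each step adds one long member $\sigma$ and one short
member $\rho$, which form an interval $[\rho,\sigma]$. The remaining long
members are then added one at a time.

Suppose that $j\leq n$, and let $\rho$ be a short member of $B_j$ which misses
$W_t$, where $t\leq j-1$. Its tiles mark $1,\dots,j-1$ bijectively. Reading
from the right, its tile in $W_i$ must mark $i$ for each $i>t$. If $t<j-1$, let
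$x$ be its tile in $W_{t+1}$ and choose $y\in S(x)$. Then $\ell_y\in W_t$ may
be added to $\rho$, and it also marks $t+1$. This gives an edge from $\rho$ to
a short member missing $W_{t+1}$. If $t=j-1$, then adding $\ell_o\in W_t$ gives
a half-edge. Hence $B_j$ is shellable, and by concatenation the complex
$K'=L_1\cup\dots\cup L_n$ is shellable of size $n+1$.

It follows that $\tilde H_{n-1}(K)\cong H_{n-1}(K,K')$, and the relative chain
complex has basis $B_{n+1}$. Orient the faces by the order of the $W_i$. The
boundary of an edge is then the difference of its two ends up to sign, since
they omit consecutive tiles. The boundary of a half-edge is its end up to sign.
So by Proposition \ref{prop:Khomology}, $A(\cS)$ is free on the components of
$B_{n+1}$ with no half-edge. If there are none, then $B_{n+1}$ is shellable,
and hence so is $K$.
\end{proof}

\section{Replacing cliques by cycles}

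The tile complex is far from minimal, since its graph of non-faces is full of
chordless $4$-cycles. We now replace each clique $W_i$ by a block of vertices
which imitates $W_i$ only for as long as the block is left whole.

For each $i$, choose a cycle $\Theta_i$ on a new vertex set $U_i$, with
$|U_i|\geq4$. Assign distinct edges $e(x)$ of $\Theta_i$ to the tiles
$x\in W_i$, so that
\begin{equation}\label{eq:spacing}
\text{if $e(x)$ meets $e(x')$ and $x\neq x'$, then $\{x,x'\}=\{\ell_y,r_{y'}\}$
for some $y,y'$.}
\end{equation}
For example, we may use alternate edges of a cycle of length $2|W_i|$. The
unassigned edges are \emph{gaps}. We write $\bar x=U_i\setminus e(x)$.

For $F\subseteq U=U_0\cup\dots\cup U_n$, let $F^i=U_i\setminus F$ be the set
omitted from the $i$th block, and let
\[
\pi(F)=\bigcup_{i}\,\{x\in W_i:F^i=e(x)\}.
\]
We define $\Delta=\Delta(\cS)$ to consist of the sets $F$ such that each $F^i$
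has at least two elements, no $F^i$ is a gap, and $\pi(F)$ is a face of $K$.
Equivalently, $F$ contains none of the sets
\begin{equation}\label{eq:nonfaces}
U_i\setminus\{v\},\qquad U_i\setminus(\text{a gap}),\qquad
\bar x\cup\bar x'\ \text{ for incompatible }x\in W_{i-1},\ x'\in W_i,
\end{equation}
where $v\in U_i$. Thus $\Delta$ is a simplicial complex, and
$\pi\colon\Delta\to K$ preserves inclusions. If all blocks have at most $N$
vertices, then all minimal non-faces have at most $2N-4$ vertices. Any three
vertices of $\Theta_i$ include a non-adjacent pair, so $\Delta$ is pure, with
facets of size $\sum_i(|U_i|-2)$.

\begin{prop}\label{prop:minors}
Every proper minor of $\Delta$ is vertex decomposable.
\end{prop}
\begin{proof}
A proper minor has the form $\Delta'=\{G\subseteq R:G\cup C\in\Delta\}$, where
$U$ is the disjoint union of $C$, $D$ and $R$, the set $C$ is a face, and
$C\cup D\neq\emptyset$. Moving to $D$ any $v\in R$ with $C+v\notin\Delta$ does
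not change $\Delta'$, so we assume that there is no such $v$. By induction, it
suffices to show that $\Delta'$ is a simplex or has a shedding vertex.

Write $C_i,D_i,R_i$ for the intersections with $U_i$. Call the $i$th block
\emph{intact} if $R_i=U_i$, and \emph{damaged} otherwise.

Suppose that $|D_i|\leq1$ and $v\in R_i$, and let $F\in\Delta$ satisfy
$C+v\subseteq F\subseteq C\cup R$. The set $F^i\setminus D_i$ is a nonempty
subset of $R_i$. Exchanging $v$ for an element $u$ of it changes only the $i$th
omitted set, which becomes $F^i-u+v$. If this is not an edge of $\Theta_i$,
then $F-v+u$ is a face. So to show that $v$ is a shedding vertex, we need only
consider faces with $|F^i|=2$.

\smallskip
\emph{Case 1. Some damaged block has $D_i=\emptyset$.} Then $R_i$ is a nonempty
proper subset of $U_i$, so some $v\in R_i$ has at most one $\Theta_i$-neighbor
in $R_i$. If $F^i=\{u,u'\}$, we may suppose that $u'$ is not adjacent to $v$,
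and exchange $v$ for $u$.

\smallskip
\emph{Case 2. Some block has $D_i=\{p\}$, and some $v\in R_i$ is not adjacent
to $p$.} If $F^i=\{p,u\}$, then we may exchange $v$ for $u$.

\smallskip
From now on assume that neither case applies. Call $x\in W_i$ \emph{live} if
$D_i\subseteq e(x)$. Only live tiles occur in $\pi(F)$ when
$F\subseteq C\cup R$. Each damaged block is of one of two types.
\begin{enumerate}
\item[(a)] $|D_i|\geq2$. There is at most one live tile $x$, and for it
$\bar x\cap R=R_i$.
\item[(b)] $D_i=\{p\}$, and $R_i$ consists of neighbors of $p$. Since $C$ and
the sets $C+v$ for $v\in R_i$ are faces, both neighbors lie in $R_i$ and
neither edge at $p$ is a gap. By \eqref{eq:spacing}, the live tiles are one
$\ell$-tile and one $r$-tile. Their sets $\bar x\cap R$ are the two singletons
in $R_i$.
\end{enumerate}

\emph{Case 3. Some block is intact.} Since the minor is proper, some intact
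block is next to a damaged one. By symmetry, suppose that block $i$ is intact
and block $i-1$ is damaged. At most one live tile of $W_{i-1}$ has right side
different from $Y$. Hence for some $y$, the tile $r_y\in W_i$ is compatible
with every live tile of $W_{i-1}$. It is also compatible with every tile to its
right. Take $v\in e(r_y)$, and let $p$ be the neighbor of $v$ outside $e(r_y)$.
If $F^i=\{u,u'\}$, we may suppose that $u'\neq p$. Exchanging $v$ for $u$ gives
the omitted set $\{v,u'\}$, which is either $e(r_y)$ or not an edge. In both
cases $F-v+u$ is a face.

\smallskip
\emph{Case 4. All blocks are damaged.} Order $R$ block by block. In a block of
type (b), put first the vertex in $\bar x$, where $x$ is the live $r$-tile.
Every minimal non-face of $\Delta'$ has the form $E\cap R$, where $E$ is a set
from \eqref{eq:nonfaces} disjoint from $D$. If $E\subseteq U_i$, then
$E\cap R=R_i$. If $E=\bar x\cup\bar x'$, then incompatibility shows that $x$ is
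not an $r$-tile and $x'$ is not an $\ell$-tile. So $E\cap R$ is a final segment
of $R_{i-1}$ followed by an initial segment of $R_i$.

Thus the minimal non-faces of $\Delta'$ are intervals in $R$. If there are
none, then $\Delta'$ is a simplex. Otherwise let $I$ be the one which starts
first, and let $v$ be its last vertex. Every minimal non-face meeting $I$
contains $v$. Given a face $G$ of $\Delta'$ containing $v$, choose
$u\in I\setminus G$. A minimal non-face inside $G-v+u$ would contain $u$, hence
$v$, which is impossible. So $v$ is a shedding vertex.
\end{proof}

To compare $\Delta$ itself with $K$, we look at a single block. Let $\Gamma_i$
be the complex of subsets of $U_i$ whose complement has at least two elements
and is not an edge of $\Theta_i$. For $x\in W_i$, let $\Gamma_i+x$ be the
complex $\Gamma_i\cup\{\bar x\}$.

\begin{lem}\label{lem:block}
Let $N=|U_i|$ and $x\in W_i$. Then $\Gamma_i+x$ is shellable of size $N-2$. The
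only nonzero reduced homology of $\Gamma_i$ below its top dimension is
$\tilde H_{N-4}(\Gamma_i)\cong\ZZ$, and it is generated by $\partial\bar x$.
\end{lem}
\begin{proof}
Label the cycle $1,\dots,N$ so that $e(x)=\{1,N\}$. The facets of $\Gamma_i+x$
are the complements of the pairs $\{a,b\}$ with $b\geq a+2$. Order the pairs
lexicographically. If $\{a',b'\}$ precedes $\{a,b\}$, then either $a'=a$, or
$\{a',b\}$ is also an earlier pair. This is the shelling condition.

Since $\Gamma_i+x$ differs from $\Gamma_i$ by one top-dimensional cell, it
follows that $\partial\bar x$ generates $\tilde H_{N-4}(\Gamma_i)$ and that the
lower homology vanishes. Finally, the Alexander dual of $\Gamma_i$ is
$\Theta_i$, so $\tilde H_{N-4}(\Gamma_i)\cong\tilde H^1(\Theta_i)\cong\ZZ$.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $d=\dim\Delta$.
\begin{enumerate}
\item We have $\tilde H_{d-1}(\Delta)\cong A(\cS)$, and $\tilde H_j(\Delta)=0$
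for $j<d-1$.
\item $\Delta$ is Cohen-Macaulay over a field $k$ if and only if
$A(\cS)\otimes k=0$.
\item If $\cS$ is pointed and $A(\cS)=0$, then $\Delta$ is shellable.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Let $\tilde C$ denote the augmented chain complex, graded by cardinality so
that joins correspond to tensor products. The homology of $\Gamma_i$ is free,
so there is a splitting of chain complexes
$\tilde C(\Gamma_i)=\ZZ g_i\oplus E_i$. Here $g_i$ is a cycle generating the
codimension one homology, and $E_i$ has homology only in the top degree. By
Lemma \ref{lem:block}, for each $x\in W_i$ there is a top-dimensional chain
$c_x$ of $\Gamma_i$ such that $\hat x=\pm(\bar x-c_x)$ has boundary $g_i$. Then
\[
\tilde C(\Gamma_i+x)=(\ZZ\hat x\oplus\ZZ g_i)\oplus E_i.
\]

Now $\Delta$ is the union, over the faces $\sigma$ of $K$, of the joins whose
$i$th factor is $\Gamma_i+x$ if $\sigma\cap W_i=\{x\}$, and is $\Gamma_i$ if
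$\sigma\cap W_i=\emptyset$. Expand the corresponding tensor products. The
chains $g_i$ and $\hat x$ behave as the empty face and the vertex $x$ of $W_i$,
so we obtain
\[
\tilde C(\Delta)\cong\bigoplus_{J\subseteq\{0,\dots,n\}}
\Bigl(\tilde C(K_J)\otimes\bigotimes_{i\notin J}E_i\Bigr).
\]
Here $K_J$ is the subcomplex of $K$ induced on $\bigcup_{i\in J}W_i$, and each
summand is shifted so that the top degrees agree.

Suppose that $J\neq\{0,\dots,n\}$. The subcomplex of $\Delta$ induced on
$\bigcup_{i\in J}U_i$ is pure, and is shellable by Proposition
\ref{prop:minors}. The same expansion shows that its chain complex has
$\tilde C(K_J)$ as a summand, with matching top degree. So $K_J$ has homology
only in the top degree, and by the K\"unneth formula the same holds for the
summand indexed by $J$. The remaining summand is $\tilde C(K)$, and we apply
Proposition \ref{prop:Khomology}.

(2) The links of nonempty faces are pure, and are shellable by Proposition
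\ref{prop:minors}. For the empty face, use (1) and universal coefficients.

(3) Take a shelling of $K$ from Proposition \ref{prop:Kshell}. Let
$[\rho,\sigma]$ be one of its intervals, and let $x_i$ be the tile of $\sigma$
in $W_i$. Then $\pi^{-1}([\rho,\sigma])$ is the join of the one-member families
$\{\bar x_i\}$ for $x_i\in\rho$ with the complexes $\Gamma_i+x_i$ for
$x_i\notin\rho$. By Lemma \ref{lem:block} it is shellable of size $d+1$. Since
$\pi$ preserves inclusions, we may concatenate these families.
\end{proof}

\begin{rem}
The shellability in Lemma \ref{lem:block} is a special case of a result of
Eagon and Reiner \cite[Proposition 8]{ER}. For $N=5$, the complex $\Gamma_i$ is
the obstruction $M_5$ of Wachs \cite{Wachs}. The passage from $K$ to $\Delta$
resembles the substitution of simplicial complexes studied in \cite{Ayz}.
\end{rem}

\section{Proof of main theorem}

We first read rules as relations between words. Let $Y=\Sigma\cup\{o\}$, where
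$o\notin\Sigma$, and identify $a\in\Sigma$ with $a-o\in V$. Then
$V^{\otimes n}$ is free on the words in $\Sigma^n$. In positions $i$ and $i+1$,
\begin{itemize}
\item the rule $(\{a,o\},\{b,o\})\in M_i$ \emph{forbids} $ab$, that is, it sets
to zero every word with $ab$ in these positions;
\item the rule $(\{a,o\},\{b,b'\})\in M_i$ is a \emph{move} $ab\sim ab'$, which
identifies words that differ by this replacement;
\item the rule $(\{a,a'\},\{b,o\})\in M_i$ is likewise a move $ab\sim a'b$.
\end{itemize}
A system made of such rules is pointed. When $n\geq2$, we can forbid a single
symbol in a given position by forbidding all pairs which place it there.

Our machines are deterministic, and have one tape of $n\geq2$ cells. Each cell
has \emph{read-only data}, namely an input bit and flags for the first and last
cells, together with a work symbol. At each step the machine either halts, or
moves its head to an adjacent cell. A \emph{configuration on $u$} is any choice
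of work symbols, head position and state, with the read-only data given by $u$.
The next lemma is the standard device of a clock.

\begin{lem}\label{lem:clock}
If $\Lambda$ is decidable in deterministic linear space, then there is a
machine which halts from every configuration on $u$ if and only if
$u\notin\Lambda$.
\end{lem}
\begin{proof}
By enlarging the work alphabet, we may decide $\Lambda$ with a machine $X_0$ on
$n$ cells. For some constant $c$, it finishes within $c^n$ steps. The new
machine keeps a configuration of $X_0$ on one track, and an $n$-digit counter
in base $c+1$ on another. It works in rounds. Each round consists of a bounded
number of sweeps between the end flags, and so terminates whatever the work
symbols are. A round simulates one step of $X_0$ (acting arbitrarily on the
first track if that track is malformed), and increases the counter. The machine
halts if $X_0$ rejects or the counter overflows. If $X_0$ accepts, it resets
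the counter to zero and the first track to the initial configuration of $X_0$.

From any configuration, the machine eventually halts or carries out a complete
reset. After a complete reset the simulation is faithful. The machine then
halts if $u\notin\Lambda$, and resets forever if $u\in\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the machine of Lemma \ref{lem:clock}. We write a configuration as a word
of length $n$, with one symbol recording the contents of each cell. The
\emph{head symbol} also records the state. The other symbols carry a tag $\lft$
if they are to the left of the head, and $\rgt$ if they are to its right. A
step of the machine is then one of finitely many replacements
$\tau\colon gh\to g'h'$ of two adjacent symbols.

We break each replacement into moves with two intermediate symbols, as Wrochna
does in \cite[Section 2]{Wro}. Introduce new symbols $\tau_1$ and $\tau_2$,
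carrying the read-only data of $g$ and $h$. In every pair of adjacent
positions, impose the moves
\begin{align*}
gh\sim\tau_1h\sim\tau_1\tau_2\sim g'\tau_2\sim g'h'
&\qquad\text{if $g$ is the head symbol,}\\
gh\sim g\tau_2\sim\tau_1\tau_2\sim\tau_1h'\sim g'h'
&\qquad\text{if $h$ is the head symbol.}
\end{align*}

Call a word \emph{legal} if its read-only data are given by $u$, and it
consists of $\lft$-symbols, then a head symbol or one of the three middle pairs
of such a chain, and then $\rgt$-symbols. Given the correct read-only data,
legality is equivalent to the following conditions.
\begin{itemize}
\item A $\lft$-symbol is followed by a $\lft$-symbol, a head symbol, a symbol
$\tau_1$, or a symbol $\tau_2$ which follows it in the chain of $\tau$.
\item A symbol $\tau_1$ is followed by a symbol which follows it in the chain
of $\tau$.
\item A head symbol, a symbol $\tau_2$, or a $\rgt$-symbol is followed by a
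$\rgt$-symbol.
\item The word does not begin with a $\rgt$-symbol or a $\tau_2$, and does not
end with a $\lft$-symbol or a $\tau_1$.
\end{itemize}
(The first three apply to every position but the last.) We can therefore set
exactly the illegal words to zero by forbidding pairs. We also forbid the head
symbols at which the machine halts. This defines a pointed rule system $\cS_u$,
on a set $Y$ which does not depend on $u$.

If a legal word contains one of the five pairs of a chain, then it has only
$\lft$-symbols before the pair and $\rgt$-symbols after it. Substituting any of
the other four pairs again gives a legal word. So no move joins a legal word to
an illegal one, and the moves on legal words form a subdivision of the graph
joining each configuration on $u$ to its successor. Thus $A(\cS_u)$ is free on
the components of this graph which contain no halting configuration. By
determinism, the machine halts from a configuration if and only if it halts
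from its successor. Hence $A(\cS_u)\neq0$ if and only if it runs forever from
some configuration on $u$, that is, if and only if $u\in\Lambda$.

Let $\Delta_u=\Delta(\cS_u)$, using one fixed cycle of length $2|W_i|$ for each
possible set of tiles $W_i$. The rules $M_i$ depend only on $u_i$, $u_{i+1}$,
and on whether $i=1$ or $i=n-1$. So by \eqref{eq:nonfaces}, this is a local
family. Statement (1) is Proposition \ref{prop:minors}, while (2) and (3)
follow from Proposition \ref{prop:transfer}.
\end{proof}

\section{Applications}

\subsection{Recognizing obstructions}

By Woodroofe's theorem, a flag complex has only shellable induced subcomplexes
exactly when its graph has no chordless cycle of length $4$ or at least $6$.
This can be tested in polynomial time, by examining all $4$-sets and trying to
close up each chordless path on five vertices. For hypergraphs we have instead:

\begin{cor}\label{cor:pspace}
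There is a constant $m$ such that the following problems are PSPACE-hard for
complexes given by their minimal non-faces, even if each minimal non-face has
at most $m$ vertices and each vertex lies in at most $m$ of them.
\begin{enumerate}
\item Is $\Delta$ an obstruction to shellability?
\item Is every induced subcomplex of $\Delta$ shellable?
\end{enumerate}
The same holds with the sequentially Cohen-Macaulay property over any field in
place of shellability.
\end{cor}
\begin{proof}
By padding, some PSPACE-complete language $\Lambda$ is decidable in linear
space. The map $u\mapsto\Delta_u$ of Theorem \ref{thm:main} is computable in
polynomial time. It reduces $\Lambda$ to (1), and the complement of $\Lambda$
to (2).
\end{proof}

In particular, unless $\mathrm{NP}=\mathrm{PSPACE}$, these obstructions have no
description in which membership can be certified in polynomial time.

The next consequence needs no complexity assumption. A \emph{periodic family}
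is the sequence $\Delta_n=\Delta_{1^n}$, $n\geq2$, coming from a local family.
It is obtained by repeating one block between two fixed ends.

\begin{cor}
\begin{enumerate}
\item There is a periodic family in which $\Delta_n$ is an obstruction to
shellability if and only if $n$ is prime.
\item No algorithm decides, from the table of a periodic family, whether the
family contains an obstruction to shellability.
\end{enumerate}
\end{cor}
\begin{proof}
For (1), take $\Lambda=\{1^n:n\text{ is prime}\}$. For (2), given a Turing
machine, let $\Lambda$ consist of the words $1^n$ such that it halts on the
empty input within $n$ steps. The constructions of Sections 2--4 are effective,
so an algorithm as in (2) would solve the halting problem.
\end{proof}

\subsection{Homology of obstructions}

For flag complexes, and in dimension at most $2$, the obstructions to
shellability and to being sequentially Cohen-Macaulay coincide \cite{HK,W09}.
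By allowing a rule which is not pointed, we obtain arbitrary torsion.

\begin{thm}\label{thm:groups}
There is a constant $m$ with the following property. For every nonzero finitely
generated abelian group $A$, there is a pure obstruction to shellability
$\Delta$, of some dimension $d$, with
\[
\tilde H_{d-1}(\Delta)\cong A,\qquad\tilde H_j(\Delta)=0\ \text{ for }j<d-1.
\]
Its proper minors are vertex decomposable, its minimal non-faces have at most
$m$ vertices, and each vertex lies in at most $m$ of them.
\end{thm}
\begin{proof}
By Propositions \ref{prop:minors} and \ref{prop:transfer}, it suffices to
realize $A$ as $A(\cS)$ with a fixed set $Y$. We use the notation of Section 4,
with $\Sigma=\{\lft,\rgt,a,b,s,t,a',b'\}$. Forbid all adjacent pairs except
\[
\lft\lft,\quad\rgt\rgt,\quad sa',\quad tb',\quad\text{and}\quad
\lft c,\ c\rgt\ \text{ for }c\in\{a,b,s,t,a',b'\}.
\]
Forbid also $\rgt,a',b'$ in the first position and $\lft,s,t$ in the last. The
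remaining words have the form $\lft\cdots\lft\,X\,\rgt\cdots\rgt$, where $X$ is
one of $a,b,s,t,a',b',sa',tb'$. Let $a_i$ and $b_i$ be the words with $X=a$ and
$X=b$ in position $i$.

A rule may set any product of two symbols or differences of symbols to zero. In
positions $i$ and $i+1$, we do so for
\begin{gather}
(a-s)\rgt,\qquad(b-t)\rgt,\qquad\lft(a'-a),\qquad\lft(b'-b),\label{eq:rename}\\
s(\rgt-a'),\qquad(s-\lft)a',\qquad t(\rgt-b'),\qquad(\lft-t)(b'-a').
\label{eq:shear}
\end{gather}
Each symbol in a first factor can be preceded only by $\lft$, and each symbol
in a second factor can be followed only by $\rgt$. So in any context other than
$\lft\cdots\lft$ on the left and $\rgt\cdots\rgt$ on the right, all terms of
these relations are already zero.

The relations \eqref{eq:rename} identify each word with $X=s,t,a'$ or $b'$ with
a word $a_j$ or $b_j$. Since $ta'$ is forbidden, the relations \eqref{eq:shear}
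eliminate the words with $X=sa'$ or $tb'$, and leave exactly
\[
a_{i+1}=a_i,\qquad b_{i+1}=b_i+a_{i+1}.
\]
If we also forbid $b$ in the first position, then the group is $\ZZ$, with
$b_i=(i-1)a_1$. If we further forbid $b$ in the last position, then the group
is $\ZZ/(n-1)\ZZ$.

To obtain a direct sum of cyclic groups, divide the positions into consecutive
segments, and forbid $b$ at the ends of each segment as just described. Between
two segments, omit \eqref{eq:shear} and forbid $sa'$ and $tb'$.
\end{proof}

\begin{cor}
Let $\mathcal P$ be a nonempty finite set of primes. There is an obstruction to
shellability, with the bounds of Theorem \ref{thm:groups}, which is an
obstruction to being sequentially Cohen-Macaulay over $k$ if
$\operatorname{char}k\in\mathcal P$, and is Cohen-Macaulay over $k$ otherwise.
\end{cor}
\begin{proof}
Take $A=\bigoplus_{p\in\mathcal P}\ZZ/p\ZZ$, and apply Proposition
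\ref{prop:transfer} (2).
\end{proof}

\section{A comment on small edges}

We have not tried to optimize the constants in Corollary \ref{cor:pspace} and
Theorem \ref{thm:groups}, and the ones given by the proofs are large. However,
the simplest rule system already gives an infinite family with small edges.

\begin{prop}
For every $n\geq1$ there is a $(2n+1)$-dimensional obstruction to shellability
on $4n+4$ vertices, whose minimal non-faces have at most four vertices, and
whose proper minors are all vertex decomposable.
\end{prop}
\begin{proof}
Take $|Y|=2$ and no rules, so that $A(\cS)\cong\ZZ$. Let each $\Theta_i$ be a
$4$-cycle. In the two end blocks, assign opposite edges to the two tiles. In
the other blocks, alternate $\ell$-tiles and $r$-tiles around the cycle. Then
\eqref{eq:spacing} holds, and we apply Propositions \ref{prop:minors} and
\ref{prop:transfer}.
\end{proof}

Thus when edges of size four are allowed, there are infinitely many
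minor-minimal non-shellable complexes other than those coming from cycles. For
edges of size two there are none \cite{W09}. Our construction says nothing
about edges of size three, since it joins two blocks by non-faces with at least
two vertices in each. Whether a list like Woodroofe's exists for hypergraphs
with edges of size at most three remains open.

\end{document}
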